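\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Fb}{\overline{\FF}_p}
\newcommand{\Zb}{\breve{\ZZ}_p}
\newcommand{\Fl}{{\mathrm{F}\ell}}
\newcommand{\BT}{{\rm BT}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

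\begin{document}

\title[The image of the two mod $p$ period maps]{The image of the two mod $p$ period maps, at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point of infinite level on a Shimura variety with good reduction at $p$ specializes to the special fiber and, through its Hodge--Tate period, to a flag variety in characteristic $p$. For Hodge type and $p\geq 5$, F.~Andreatta bounded the fine Deligne--Lusztig stratum of the second specialization in terms of the Ekedahl--Oort stratum of the first. We prove the bound for every prime and every integral canonical model, and we show that it is the only constraint: every pair of points that it allows does occur. In the Hodge type case the toroidal boundary is included. The underlying local theorem holds for all cocharacters with adjoint weights at most $p-1$, and we show that $p-1$ cannot be replaced by $p$.
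\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(G,X)$ be a Shimura datum with reflex field $E$ and Hodge cocharacter $\mu$. Let $K\subset G(\mathbb{A}^f)$ be a compact open subgroup and $\mathfrak p$ a place of $E$ above a prime $p$. The primes $2$ and $3$ are allowed. Our standing hypotheses are:

\begin{itemize}
\item[i.] $K=K_pK^p$ is neat and $K_p$ is hyperspecial;
\item[ii.] the Shimura variety of level $K$ has an integral canonical model $S$ at $\mathfrak p$, in the sense of Imai--Kato--Youcis \cite{IKY2} and Madapusi--Youcis \cite{MY} (see \S\ref{sec:setup}), and $S$ is a scheme.
\end{itemize}

If $(G,X)$ is of abelian type and $K^p$ is small enough, the models of Kisin \cite{Ki} and Kim--Madapusi Pera \cite{KM} satisfy (ii), whatever $p$ is. For an arbitrary datum (ii) holds when $p$ is large; compare \cite{BST}. In both cases all Ekedahl--Oort strata are non-empty. For these facts see \cite[Thms.~C, D and I]{MY}.

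As is customary we replace $G$ by its quotient $G^c$, and we also write $G$ for the reductive model over $\ZZ_p$. This changes neither the Weyl group nor the flag varieties, and $G=G^c$ for Hodge type. We extend scalars to $\Zb=\WW(\Fb)$, and an index $0$ on a scheme denotes its special fiber. We work in one of two settings.

\begin{itemize}
\item[(A)] The datum is arbitrary, $S^\sharp=S$, and $\cS$ is the adic generic fiber of the $p$-adic completion of $S$.
\item[(B)] The datum is of Hodge type, $S^\sharp=S^\Sigma$ is a smooth projective toroidal compactification \cite{MP}, chosen as in \cite{An}, and $\cS$ is the adic space attached to the whole generic fiber of $S$.
\end{itemize}

Let $\cS(p^\infty)\to\cS$ be the canonical $G(\ZZ_p)$-torsor, and let $\pi_{\rm HT}$ be the Hodge--Tate period map \cite{CS,PR} to the flag variety $\Fl=\Fl_{G,\mu^{-1}}$. Composing the projection and $\pi_{\rm HT}$ with specialization gives a continuous map
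$$q=(q_1,q_2)\colon |\cS(p^\infty)|\longrightarrow |S^\sharp_0\times \Fl_0|.$$
Both factors of the target are stratified. Write $W$ for the Weyl group and $I_\pm$ for the types of the two opposite parabolic subgroups attached to $\mu$.\smallskip

$\bullet$ On $S_0^\sharp$ one has the Ekedahl--Oort strata $C_{\rm EO}(w)$, for $w\in{}^{I_+}W$, with closure order $\preccurlyeq_{\rm EO}$. In setting (B) with $p$ odd these are the strata of Goldring--Koskivirta \cite{GK}. Formula (\ref{eq:strata}) below describes them in a way that makes sense for all $p$.\smallskip

$\bullet$ On $\Fl_0$ one has the fine Deligne--Lusztig strata $C_{\rm DL}(w)$, for $w\in{}^{I_-}W$, with closure order $\preccurlyeq_{\rm DL}$.\smallskip

$\bullet$ The index sets are matched by the order reversing bijection $\sigma_0(w)=w_0w_{I_+,0}\,w$, where $w_0$ and $w_{I_+,0}$ are the longest elements of $W$ and $W_{I_+}$.\smallskip

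Andreatta's theorem \cite[Thm.~1.1]{An} concerns setting (B) with $p\geq 5$. It says that if $q_1^{-1}(C_{\rm EO}(w'))$ meets $q_2^{-1}(C_{\rm DL}(w))$, then $w\preccurlyeq_{\rm DL}\sigma_0(w')$. Our main result removes the condition on $p$, goes beyond Hodge type, and gives the converse at each individual point.

\begin{theorem}\label{thm:main}
Let $p$ be any prime. In both settings the image of $q$ is closed and equal to
$$\coprod_{w'\in{}^{I_+}W} C_{\rm EO}(w')\times\overline{C_{\rm DL}(\sigma_0(w'))}.$$
Thus $q_2\bigl(q_1^{-1}(x_0)\bigr)=\overline{C_{\rm DL}(\sigma_0(w'))}$ for every point $x_0\in C_{\rm EO}(w')$. In particular, for every non-empty stratum $C_{\rm EO}(w')$,
$$q_1^{-1}\bigl(C_{\rm EO}(w')\bigr)\cap q_2^{-1}\bigl(C_{\rm DL}(w)\bigr)\neq\emptyset\quad\Longleftrightarrow\quad w\preccurlyeq_{\rm DL}\sigma_0(w').$$
\end{theorem}

Outside Hodge type we make no statement about the boundary.

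Theorem \ref{thm:main} is deduced from a local result in which the cocharacter need not be minuscule. For a cocharacter $\chi$ of a reductive group let $h(\chi)$ be its largest weight on the Lie algebra. Let $C$ be a complete algebraically closed extension of $\Zb[1/p]$ with residue field $k$. The remaining terms are defined in \S\ref{sec:BKF}.

\begin{theorem}\label{thm:local}
Let $G$ be a reductive group over $\ZZ_p$ and $\chi$ a dominant cocharacter with $h(\chi)\leq p-1$. Let $\Phi_0$ be a $G$-module of type $\chi$ over $\WW(k)$, of Ekedahl--Oort type $w$. Then the reductions of the Hodge--Tate periods of the framed Breuil--Kisin--Fargues $G$-modules of type $\chi$ lifting $\Phi_0$ are exactly the $k$-points of $\overline{C_{\rm DL}(\sigma_0(w))}$.
\end{theorem}

The bound is optimal: for every $p$, Proposition \ref{prop:sharp} gives a module with $h(\chi)=p$ whose period reduces to a point outside this closure. For Shimura varieties $h(\chi)\leq 1$, so $p=2$ is exactly the limiting case.

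Reading Theorem \ref{thm:main} from the side of the flag variety gives the following statement. Together they show that both stratifications can be recovered from $q$.

\begin{corollary}\label{cor:dual}
For every $z\in C_{\rm DL}(\sigma_0(w'))$ one has $q_1\bigl(q_2^{-1}(z)\bigr)=\overline{C_{\rm EO}(w')}$.
\end{corollary}

The argument of \cite[\S5]{An} decomposes the comparison isomorphism of a well chosen unramified lift over a ring of functions on an annulus, and the existence of that annulus requires $p\geq5$. We use neither that argument nor its conclusion. Our main step, Proposition \ref{prop:tilt}, shows that the Hodge--Tate period of an arbitrary lift has the same reduction as a point of the flag variety over the tilt $C^\flat$. The proof follows a congruence through the inverse Frobenius iterates of the module. The total loss of precision is $h(\chi)/(p-1)$, and a separate argument handles the case where it equals $1$. Over $C^\flat$, a rational cocharacter turns the Frobenius equation into the equation of a Deligne--Lusztig variety \cite{DL}. Arcs on that variety produce the lifts needed for the converse.

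Two earlier works are close to parts of this method. Howard \cite{Ho} computed the Ekedahl--Oort type from the Hodge--Tate period for Shimura curves, also by a calculation over the tilt. Takaya \cite{Ta}, extending work of Yoshida \cite{Yo}, found affinoids with Deligne--Lusztig reduction above the tube of a basic point attached to an element of length zero. The rescaling of root coordinates that defines his affinoids is of the kind we use, for all strata, in \S\ref{sec:local}.

\section{Two families of zip orbits}\label{sec:zip}

Until the end of \S\ref{sec:local}, $G$ is any reductive group scheme over $\ZZ_p$, with connected fibers. Fix a maximal torus and a Borel subgroup $T\subset B$ over $\ZZ_p$, and a dominant cocharacter $\chi$ of $T$ over $\Zb$. Let $P_+=LU_+$ and $P_-=LU_-$ be the parabolic subgroups on whose Lie algebras $\chi$ has weights $\geq0$ and $\leq0$, with $L$ the centralizer of $\chi$. Let $I_\pm$ be their types and put $\Fl=G/P_-$. Set $h=h(\chi)$. If $\chi$ is central there is nothing to prove, so we assume
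$$1\leq h\leq p-1.$$
The letter $\varphi$ denotes Frobenius, on rings and on points of $G$.

\subsection{The labels}

Let $k\supset\Fb$ be an algebraically closed field. For $x\in G(k)$ put
$$O^\pm(x)=\bigl\{\,l\,u\,x\,\varphi(lu')^{-1}\ :\ l\in L(k),\ u\in U_\pm(k),\ u'\in U_-(k)\bigr\}.$$
These are the orbits of the zip groups called $E_{\mathcal Z_{\rm EO}}$ and $E_{\mathcal Z_{\rm opp}}$ in \cite[\S2]{An}. Put $y=w_{I_+,0}w_0$, so that $\sigma_0(w)=y^{-1}w$. For $w\in{}^{I_+}W$ choose a representative $n_w\in N_G(T)(\Fb)$ of $w\varphi(y)^{-1}$.

We use the classification of Pink--Wedhorn--Ziegler \cite[Thm.~7.5]{PWZ}, with the labels of \cite[\S2]{An}. It says that, for either sign, the sets $O^\pm(n_w)$ are the distinct orbits. The orbit $O^+(n_w)$ has Ekedahl--Oort label $w$. The label of $O^-(x)$ is read off from $y^{-1}x\varphi(y)$, so $O^-(n_w)$ has label $\sigma_0(w)$. Accordingly
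$$D_w:=C_{\rm DL}(\sigma_0(w))=\{fP_-\ :\ f^{-1}\varphi(f)\in O^-(n_w)\}\subset\Fl_0.$$
(In \cite{An} the flag variety is written $P_-\backslash G$; pass to inverses.) The orders $\preccurlyeq_{\rm EO}$ and $\preccurlyeq_{\rm DL}$ are the closure orders on the two sets of orbits. Since the Lang map is finite \'etale and surjective, the second is also the closure order on the $D_w$.

\subsection{A rational cocharacter}

When we evaluate rational cocharacters at an element $t$, a sufficiently divisible root of $t$ is understood to have been chosen.

\begin{lemma}\label{lem:nu}
Let $n\in N_G(T)(\Fb)$. There are $\lambda,\nu\in X_*(T)_\QQ$ such that $\langle\alpha,\nu\rangle<0$ for every root $\alpha$ of $U_-$, and such that for all $t\in k^\times$ and $u\in G(k)$
\begin{equation}\label{eq:nu}
\lambda(t)^{-1}\cdot un\cdot\varphi(\lambda(t))=\chi(t)\cdot\nu(t)^{-1}u\,\nu(t)\cdot n.
\end{equation}
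\end{lemma}
\begin{proof}
Define an automorphism $\tau$ of $X_*(T)$ by $n\varphi(\eta(t))n^{-1}=(\tau\eta)(t)^p$. It has finite order and its transpose permutes the roots. Put
$$\nu=\sum_{j\geq0}p^{-j}\tau^{-j}\chi,\qquad\lambda=\nu-\chi.$$
These are rational, and $p\tau\lambda=\nu$. This gives (\ref{eq:nu}).

Let $\alpha$ be a root of $U_-$. In the series for $\langle\alpha,\nu\rangle$ the term $j=0$ is at most $-1$. For $j\geq1$ the $j$-th term is at most $(p-1)p^{-j}$, and it is negative when $\tau^j=1$. As $\sum_{j\geq1}(p-1)p^{-j}=1$, the sum is negative.
\end{proof}

The next lemma contains the fact that $\sigma_0$ reverses the orders, which is \cite[Lemma 7.2]{An}. We include a geometric proof.

\begin{lemma}\label{lem:order}
For $w_1,w_2\in{}^{I_+}W$ the following are equivalent:
\begin{itemize}
\item[a.] $w_1\preccurlyeq_{\rm EO}w_2$;
\item[b.] $O^-(n_{w_1})$ meets $O^+(n_{w_2})$;
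\item[c.] $D_{w_2}\subset\overline{D_{w_1}}$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $n_i=n_{w_i}$. Since $d\varphi=0$, the map
$$L\times U_+\times U_-\to G,\qquad (l,u_+,u)\mapsto lu_+un_1\varphi(l)^{-1},$$
is \'etale at the origin. Its image therefore contains a neighborhood of $n_1$. If (a) holds, this image meets $O^+(n_2)$. Then $O^+(n_2)$ meets $U_-n_1\subset O^-(n_1)$, which is (b).

Assume (b). Both orbits are stable under $x\mapsto lx\varphi(lu')^{-1}$ for $l\in L$ and $u'\in U_-$. Hence $un_1\in O^+(n_2)$ for some $u\in U_-$. Moreover
$$\chi(t)O^+(n_2)=O^+(\chi(t)n_2)=O^+(n_2),$$
the second equality by (\ref{eq:nu}) for $n_2$ with $u=1$. Now (\ref{eq:nu}) for $n_1$ shows that $\nu(t)^{-1}u\nu(t)n_1\in O^+(n_2)$ for all $t$. Letting $t\to0$ gives (a).

The equivalence of (b) and (c) is proved in the same way, exchanging $n_1$ with $n_2$, exchanging the two signs on the left of $x$ in the definition of the orbits, and letting $t\to\infty$.
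\end{proof}

\section{On the reduction of the Hodge--Tate period}

\subsection{Breuil--Kisin--Fargues modules}\label{sec:BKF}

Let $C$ and $k$ be as in the introduction. Put $F=C^\flat$ and $A=\WW(\cO_F)$, and let $\theta\colon A\to\cO_C$ be Fontaine's map. We write $a\mapsto\bar a$ for reduction modulo $p$ on $\WW(F)$, and $\red$ for reduction to $k$. In particular $\red$ is defined on $\Fl(C)=\Fl(\cO_C)$ and on $\Fl(F)=\Fl(\cO_F)$.

Let $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\cO_F$ and put
$$\delta=[\varepsilon^{1/p}]-1,\qquad \xi=\varphi(\delta)/\delta,\qquad\varpi=\bar\xi=\bar\delta^{\,p-1}.$$
Then $\xi$ generates $\ker\theta$ and maps to $p$ in $\WW(k)$, and $\theta$ identifies $\cO_F/\varpi$ with $\cO_C/p$. We normalize the valuations by $v(p)=v(\varpi)=1$.

\begin{definition}
Let $R$ be one of the rings $A$, $\cO_F$, $\WW(k)$. A \emph{$G$-module of type $\chi$} over $R$ is an element $\Phi=\chi(\xi)x\in G(R[1/\xi])$ with $x\in G(R)$. An isomorphism between $\Phi$ and $\Phi'$ is an element $a\in G(R)$ with $\Phi'=a^{-1}\Phi\varphi(a)$. For $R=A$ we speak of a \emph{Breuil--Kisin--Fargues $G$-module}.
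\end{definition}

This is the usual notion, written in a trivialization of the underlying torsor; the three rings are strictly henselian. Every isomorphism lies in the group $H(R)=G(R)\cap\chi(\xi)G(R)\chi(\xi)^{-1}$. Conversely, every element of $H(R)$ carries modules of type $\chi$ to modules of type $\chi$.

\begin{lemma}\label{lem:H}
One has $H(R)=U_-(R)\,L(R)\cdot\chi(\xi)U_+(R)\chi(\xi)^{-1}$. In particular $H(A)\to H(\cO_F)$ is surjective. As $\chi(\xi)x$ runs through an isomorphism class, $\red(x)$ runs through a full orbit $O^+(n_w)$.
\end{lemma}
\begin{proof}
The inclusion $\supset$ is clear from the weights. Let $a\in H(R)$. In a faithful representation, the block of $a$ from weight $i$ to weight $j>i$ is divisible by $\xi^{j-i}$. So $a$ lies in $P_-$ modulo $\xi$. As $R$ is local, $a$ lies in the big cell $U_-LU_+$. Its $U_+$-component is again in $H(R)$, which proves the formula.

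If $a=u_-l\,\chi(\xi)u_+\chi(\xi)^{-1}$, then $a$ changes $\red(x)$ into the reduction of $(lu_+)^{-1}x\,\varphi(u_-l)$. This gives the last claim.
\end{proof}

We call $w$ the \emph{Ekedahl--Oort type} of $\Phi$. Over $\WW(k)$, the Frobenius pull-back of $\Phi$ is isomorphic to the $F$-crystal with Frobenius matrix $x\,\varphi(\chi(p))$. So $w$ is the type of that crystal in the sense of \cite[\S2.3]{An}.

A \emph{framing} of a module $\Phi$ over $A$ is an element $g\in G(\WW(F))$ with
$$\varphi(g)=g\,\Phi.$$
By Lang's theorem this equation has a solution modulo $p$. Every such solution lifts to a framing, by solving successive Artin--Schreier equations. The framings form a torsor under $G(\ZZ_p)$. The following bound on their poles is standard; compare \cite[Lemma 4.26]{BMS}.

\begin{lemma}\label{lem:poles}
Let $V$ be a representation of $G$ on a finite free $\ZZ_p$-module, in which the weights of $\chi$ are $\geq-e$. Then $\delta^eg\in{\rm End}(V)\otimes A$.
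\end{lemma}
\begin{proof}
The matrix $m=\delta^eg$ satisfies $\varphi(m)=m\cdot\xi^e\Phi$, and $\xi^e\Phi$ has entries in $A$. So for every $r$ the $A$-submodule of $\WW_r(F)$ spanned by the entries of $m$ is stable under $\varphi$. It is finitely generated, so the Witt coordinates of its elements are bounded. Since $\varphi$ raises them to the $p$-th power, they lie in $\cO_F$.
\end{proof}

Applying this to a faithful representation and its dual gives $g\in G(A[1/\delta])$. Since $\theta(\varphi^{-j}\delta)=\zeta_{p^{j+1}}-1\neq0$, the elements $\theta(\varphi^{-j}g)\in G(C)$ are defined for all $j\geq0$.

\begin{definition}
The \emph{Hodge--Tate period} of $(\Phi,g)$ is $\pi(\Phi,g)=\theta(g)P_-\in\Fl(C)$.
\end{definition}

An isomorphism $a$ replaces $g$ by $ga$, and $\theta(a)\in P_-$ by Lemma \ref{lem:H}. So the period is an isomorphism invariant. It is the usual one: the framing identifies the Frobenius pull-back of the module, over $B_{\rm dR}^+$, with the lattice $g\chi(\xi)G(B_{\rm dR}^+)$, and $\theta(g)P_-$ is the filtration that this lattice induces.

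The goal of this section is the following statement.

\begin{proposition}\label{prop:tilt}
For every framed module $(\Phi,g)$ of type $\chi$, the points $\theta(g)P_-\in\Fl(C)$ and $\bar gP_-\in\Fl(F)$ have the same reduction in $\Fl(k)$.
\end{proposition}

\subsection{Congruences between $C$ and its tilt}

For $0<r\leq1$ the rings $\cO_C$ and $\cO_F$ have the same quotient by the ideal of elements of valuation $\geq r$. Given an $\cO_C$-point $z$ and an $\cO_F$-point $z'$ of a $\Zb$-scheme, we write $z\sim_rz'$ if they agree over this quotient. This implies $\red(z)=\red(z')$. For $a\in A$ we have $\theta(a)\sim_1\bar a$. Division obeys the rule
\begin{equation}\label{eq:div}
t\sim_rt',\quad c\sim_rc',\quad v(t')=s<r,\quad c'/t'\in\cO_F\quad\Longrightarrow\quad c/t\sim_{r-s}c'/t'.
\end{equation}
Indeed $v(t)=s$, and if $d\in\cO_C$ satisfies $d\sim_1c'/t'$, then $v(c-td)\geq r$.

\begin{lemma}\label{lem:lip}
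Let $\eta\in X_*(T)$ satisfy $|\langle\alpha,\eta\rangle|\leq h$ for all roots $\alpha$. Let $t\in\cO_C$ and $t'\in\cO_F$ satisfy $t\sim_1t'$. Put $s=v(t')$ and assume $0<hs<r\leq1$. If $z\sim_rz'$ are points of $\Fl$, then $\eta(t)z\sim_{r-hs}\eta(t')z'$.
\end{lemma}
\begin{proof}
The translates of the big cell $U_+P_-/P_-$ by $W$ cover $\Fl$. Each translate $\Omega$ is an affine space on whose coordinates $T$ acts through roots. For $c\in F^\times$, the condition $\eta(c)z'\in\Omega(\cO_F)$ either never holds or is a finite system of inequalities $v(z'_i)+m_iv(c)\geq0$. So it says that $v(c)$ lies in a closed interval, possibly empty or unbounded, with endpoints in $v(F^\times)$. These finitely many intervals cover $v(F^\times)$.

Cut $[0,s]$ at their endpoints. This gives a factorization $t'=t'_1\cdots t'_N$ in $\cO_F$ with the following property: if $z'^{(i)}=\eta(t'_1\cdots t'_i)z'$, then for each $i$ the points $z'^{(i-1)}$ and $z'^{(i)}$ lie in $\Omega(\cO_F)$ for one and the same $\Omega$.

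Put $t_i=\theta([t'_i])$ and $z^{(i)}=\eta(t_1\cdots t_i)z$. Suppose that $z^{(i-1)}\sim_\rho z'^{(i-1)}$ with $\rho>hv(t'_i)$. Then $z^{(i-1)}\in\Omega(\cO_C)$. In passing from $i-1$ to $i$, each coordinate is multiplied by $t_i^m$, respectively $(t'_i)^m$, with $|m|\leq h$. By (\ref{eq:div}) we get $z^{(i)}\sim_{\rho-hv(t'_i)}z'^{(i)}$. By induction, $z^{(N)}\sim_{r-hs}\eta(t')z'$.

Finally, the unit $t/(t_1\cdots t_N)$ is $\sim_{1-s}1$, and $1-s\geq r-hs$.
\end{proof}

For $i\geq1$ we have $\varphi^{-i}(\Phi)=\chi_i(\varphi^{-i}\xi)\,\varphi^{-i}(x)$, where $\chi_i$ is a Galois conjugate of $\chi$. Since $v(\varphi^{-i}\varpi)=p^{-i}$, the lemma gives
\begin{equation}\label{eq:step}
z\sim_rz',\quad r>hp^{-i}\quad\Longrightarrow\quad\theta(\varphi^{-i}\Phi)z\ \sim_{r-hp^{-i}}\ \varphi^{-i}(\bar\Phi)z'.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $j\geq0$ satisfy $h<p^j(p-1)$. If $z\sim_1z'$ are points of $\Fl$, then $\theta(\varphi^{-j}g)z$ and $\varphi^{-j}(\bar g)z'$ have the same reduction.
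\end{lemma}
\begin{proof}
For $N>j$ the equation of the framing gives
$$\varphi^{-j}(g)=\varphi^{-N}(g)\,\Pi_N,\qquad\Pi_N=\varphi^{-N}(\Phi)\cdots\varphi^{-j-1}(\Phi).$$
Put $r=1-\sum_{i>j}hp^{-i}$. This is positive by hypothesis and independent of $N$. Repeated use of (\ref{eq:step}) gives $\theta(\Pi_N)z\sim_r\bar\Pi_Nz'$.

Embed $\Fl$ equivariantly in $\PP(V\otimes\Zb)$ for a representation $V$ over $\ZZ_p$, and represent these two points by primitive vectors $b\sim_rb'$. Let $e$ bound the absolute values of the weights of $\chi$ on $V$. By Lemma \ref{lem:poles} for $V$ and its dual, the matrices $m=\varphi^{-N}(\delta^eg)$ and $m'=\varphi^{-N}(\delta^eg^{-1})$ have entries in $A$. Hence $\theta(m)b\sim_r\bar mb'$.

Since $m'm=\varphi^{-N}(\delta)^{2e}$, some coordinate of $\bar mb'$ has valuation at most $2e/(p^N(p-1))$. For large $N$ this is less than $r$. Divide by a coordinate of least valuation and apply (\ref{eq:div}).
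\end{proof}

\subsection{Proof of Proposition \ref{prop:tilt}}

If $h<p-1$, apply Lemma \ref{lem:tail} with $j=0$ to the base point. From now on let $h=p-1$. Put
$$t=\varpi^{1/p},\qquad\gamma=\varphi^{-1}(\bar g),\qquad\Psi=\varphi^{-1}(\bar\Phi),$$
so that $\bar g=\varphi(\gamma)=\gamma\Psi$. Let $z=\theta(\varphi^{-1}\Phi)P_-$ and $z_0=\Psi P_-$. By (\ref{eq:step}) we have $z\sim_{1/p}z_0$. Since $\Fl$ is smooth, we can choose $z_1\in\Fl(\cO_F)$ with $z\sim_1z_1$. Then $z_1\equiv z_0$ modulo $t$.

By Lemma \ref{lem:tail} with $j=1$, the point $\theta(g)P_-=\theta(\varphi^{-1}g)z$ has the same reduction as $\gamma z_1$. Since $\bar gP_-=\gamma z_0$, it remains to prove
\begin{equation}\label{eq:goal}
\red(\gamma z_1)=\red(\gamma z_0).
\end{equation}
The point will be that the directions which $\gamma$ expands by the full factor $t^{-1}$ can be taken in the stabilizer of $z_0$.

Let $\fg=\Lie G\otimes\cO_F$, and consider the operators
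$$\mathsf e=t\Ad(\gamma),\qquad\mathsf d=t^{p-1}\Ad(\Psi),\qquad\mathsf f=\mathsf d\circ\varphi.$$
They preserve $\fg$. For $\mathsf e$ this is Lemma \ref{lem:poles} with $e=p-1$. For $\mathsf d$ it holds because $\Psi\in\chi_1(t)G(\cO_F)$. From $\varphi(\gamma)=\gamma\Psi$ we get
\begin{equation}\label{eq:ef}
\varphi\circ\mathsf e=\mathsf e\circ\mathsf f.
\end{equation}
An index $k$ will denote reduction to the residue field.

Let $Q\subset G_{\cO_F}$ be the parabolic subgroup stabilizing $z_0$. Then $\Lie Q=\fg\cap\Ad(\Psi)(\Lie P_{-,F})$, so $\mathsf d_k$ maps $\Lie P_{-,k}$ into $\Lie Q_k$. The image of $\mathsf d_k$ is the space of weight $-(p-1)$ for $\chi_1$, which $\varphi$ maps into $\Lie P_{-,k}$. Therefore the image of $\mathsf f_k^2$ lies in $\Lie Q_k$. For large $N$ we have the Fitting decomposition $\fg_k=\ker\mathsf f_k^N\oplus{\rm im}\,\mathsf f_k^N$, and $\ker\mathsf f_k^N\subset\ker\mathsf e_k$ by (\ref{eq:ef}). We conclude that
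\begin{equation}\label{eq:span}
\fg_k=\ker\mathsf e_k+\Lie Q_k.
\end{equation}

The Cartan decomposition $G(F)=G(\cO_F)T(F)G(\cO_F)$ holds also for non-discrete valuations \cite[\S7.3]{BT}. So we can write $\gamma=\kappa d$, with $\kappa\in G(\cO_F)$ and $d\in T'(F)$ for a split maximal torus $T'$ of $G_{\cO_F}$. Let $J$ be the set of roots $\alpha$ of $T'$ with $t\alpha(d)\in\fm_F$, and put
$$Y=T'\times\prod_{\alpha\in J}U_\alpha,$$
mapped to $G$ by multiplication in a fixed order. The tangent space of $Y_k$ at the origin is $\ker\mathsf e_k$. By (\ref{eq:span}), the morphism $Y\to\Fl$, $b\mapsto bz_0$, is smooth at the origin of $Y_k$.

Since $z_1\equiv z_0$ modulo $t$ and $\cO_F$ is $t$-adically complete, there is $b\in Y(\cO_F)$ with $b\equiv1$ modulo $t$ and $z_1=bz_0$. By the definition of $J$, the element $dbd^{-1}$ lies in $G(\cO_F)$ and reduces to $1$. Hence $\gamma z_1=\kappa\,(dbd^{-1})\,dz_0$ has the same reduction as $\kappa dz_0=\gamma z_0$. This proves (\ref{eq:goal}).\qed

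\begin{corollary}\label{cor:modp}
The set of points $\red\pi(\Phi,g)$, where $g$ runs through the framings of $\Phi$, depends only on the isomorphism class of $\bar\Phi$ over $\cO_F$.
\end{corollary}
\begin{proof}
Elements of $H(\cO_F)$ lift to $H(A)$, so it suffices to compare two modules with the same $\bar\Phi$. For both, $\bar g$ runs through all solutions of $\varphi(\bar g)=\bar g\bar\Phi$. Apply Proposition \ref{prop:tilt}.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

Fix $w$, put $n=n_w$, and let $\lambda,\nu$ be as in Lemma \ref{lem:nu}.

\subsection{The period reduces into $\overline{D_w}$}

Let $(\Phi,g)$ be a framed module of Ekedahl--Oort type $w$, with $\Phi=\chi(\xi)x$. We first bring $\bar\Phi$ into the shape familiar from Faltings' construction of universal deformations \cite[\S7]{Fa}. By Lemma \ref{lem:H} we may assume $\red(x)=n$.

Conjugation by $\chi(\varpi)$ extends to an endomorphism $c$ of $P_+$ over $\cO_F$. Consider the $\cO_F$-morphism
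$$P_+\times U_-\longrightarrow G,\qquad(b,u)\mapsto b\,u\,n\,\varphi(c(b))^{-1},$$
where $\varphi$ is the base change of the Frobenius isogeny of $G_{\FF_p}$. As $d\varphi=0$, it is \'etale at the origin of the special fiber. By Hensel's lemma $\bar x$ is the image of an $\cO_F$-point $(b,u)$. Change $(\Phi,g)$ by a lift to $H(A)$ of $c(b)\in H(\cO_F)$. We then have
$$\bar\Phi=\chi(\varpi)\,u\,n,\qquad u\in U_-(\cO_F).$$

Put $f=\bar g\,\lambda(\varpi)^{-1}$. Identity (\ref{eq:nu}), over the field $F$, gives
$$f^{-1}\varphi(f)=\nu(\varpi)u\,\nu(\varpi)^{-1}\cdot n\in U_-(F)\,n.$$
Hence $\bar gP_-=fP_-$ is an $F$-point of $D_w$, and its reduction lies in $\overline{D_w}$. By Proposition \ref{prop:tilt} this reduction is $\red\pi(\Phi,g)$.

\subsection{Every point of $\overline{D_w}$ occurs}

Let $z\in\overline{D_w}(k)$. By Lemma \ref{lem:H}, which also shows that $H(A)\to H(\WW(k))$ is surjective, we may assume $\Phi_0=\chi(p)x_0$ with $\red(x_0)=n$. Consider the $k$-variety
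$$Y_w=\{f\in G_k\ :\ f^{-1}\varphi(f)\in U_-n\}.$$
The map $Y_w\to D_w$, $f\mapsto fP_-$, is surjective: if $f^{-1}\varphi(f)=lun\varphi(lu')^{-1}$, then $flu'\in Y_w$.

We claim that there is $f\in Y_w\bigl(k(\!(t)\!)\bigr)$ such that $fP_-$ specializes to $z$ at $t=0$. Embed $Y_w$ as a dense open subset of a scheme proper over $\overline{D_w}$, and choose a $k$-point above $z$. If it lies in $Y_w$, take $f$ constant. Otherwise take a branch at that point of an irreducible curve meeting $Y_w$. This proves the claim.

Write $f^{-1}\varphi(f)=u'n$, and let $N$ bound the pole orders of the root coordinates of $u'\in U_-\bigl(k(\!(t)\!)\bigr)$. Choose a section $k\to\cO_F$ of the residue map. Extend it to a continuous embedding $k(\!(t)\!)\to F$ by sending $t$ to an element of valuation $s>0$. The $\alpha$-coordinate of
$$u=\nu(\varpi)^{-1}u'\nu(\varpi)\in U_-(F)$$
then has valuation at least $-\langle\alpha,\nu\rangle-Ns$. By Lemma \ref{lem:nu}, all these numbers are positive if $s$ is small enough. Fix such an $s$.

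Let $\tilde u\in U_-(A)$ have as coordinates the Teichm\"uller lifts of those of $u$. It maps to $1$ over $\WW(k)$. View $x_0$ in $G(A)$ through the section and put $\Phi=\chi(\xi)\,\tilde u\,x_0$. This module lifts $\Phi_0$, and $\bar\Phi=\chi(\varpi)un$. By (\ref{eq:nu}), the element $f\lambda(\varpi)$ solves the equation of a framing modulo $p$. Lift it to a framing $g$. Proposition \ref{prop:tilt} gives $\red\pi(\Phi,g)=\red(fP_-)=z$.\qed

\section{Proof of Theorem \ref{thm:main}}

\subsection{The setup}\label{sec:setup}

We return to Shimura varieties. Let $\chi$ be the dominant representative of the cocharacter that splits the Hodge filtration, acting with weight $i$ on the $i$-th graded piece. Thus $P_+$ is the stabilizer of the Hodge filtration and $G/P_-$ is the target of $\pi_{\rm HT}$, as in \cite{An}. Since $\chi$ is minuscule, $h(\chi)\leq1\leq p-1$.

Let $\BT_m$, for $1\leq m\leq\infty$, be the stacks of $m$-truncated $G$-apertures of type $\chi$ of Gardner--Madapusi \cite{GM}. By definition \cite[\S1.1]{MY}, an integral canonical model carries a formally \'etale map $\widehat S\to\BT_\infty$ from its $p$-adic completion, whose \'etale realization is the canonical $G(\ZZ_p)$-torsor. We use the following known facts.

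\begin{itemize}
\item[1.] For finite $m$ the $\BT_m$ are smooth $p$-adic formal Artin stacks with affine diagonal and smooth surjective transition maps \cite[Thm.~D]{GM}. Consequently $\widehat S\to\BT_1$ is smooth.

\item[2.] Restriction to the perfect prism identifies $\BT_\infty(\cO_C)$ and $\BT_\infty(k)$ with the groupoids of $G$-modules of type $\chi$ over $A$ and $\WW(k)$; see \cite[\S5]{Ito}, \cite[\S1]{IKY2} and \cite[\S8]{VW}. Restriction commutes with reduction modulo $p$. So two modules over $A$ with isomorphic images in $\BT_1(\cO_C)$ become isomorphic over $\cO_F$.

\item[3.] Let $x\in S(\cO_C)$ have module $\Phi_x$. The $C$-points $\tilde x$ of $\cS(p^\infty)$ above $x$ correspond to the framings $g$ of $\Phi_x$, and $\pi_{\rm HT}(\tilde x)=\pi(\Phi_x,g)$. Indeed, the shtuka of a prismatic $F$-crystal agrees on the generic fiber with the shtuka of its de Rham local system \cite[Thm.~3.21]{IKY1}, and the latter is given by the Hodge--Tate period map \cite[\S2.6]{PR}.

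\item[4.] The Ekedahl--Oort strata $S_w\subset S_0$ are the fibers of the smooth map to the stack of $G$-zips obtained from $\BT_1$; see \cite[\S3.5]{IKY2} and \cite[Thm.~I]{MY}. This map sends a $k$-point to the zip of its $F$-crystal, which is the Frobenius pull-back of its module over $\WW(k)$. So $S_w(k)$ consists of the points whose module has Ekedahl--Oort type $w$. For Hodge type these are the usual strata.
\end{itemize}

\begin{proposition}\label{prop:interior}
Let $x_0\in S_w(k)$. Let $x$ run through the lifts of $x_0$ to $S(\cO_C)$, and $\tilde x$ through the $C$-points of $\cS(p^\infty)$ above $x$. Then the points $\red\pi_{\rm HT}(\tilde x)$ form exactly the set $\overline{D_w}(k)$.
\end{proposition}
\begin{proof}
They lie in $\overline{D_w}(k)$ by Theorem \ref{thm:local} and facts (2)--(4).

Conversely let $z\in\overline{D_w}(k)$. Theorem \ref{thm:local} gives a framed module $(\Phi,g)$ that lifts the module of $x_0$ and whose period reduces to $z$. By (2), $\Phi$ defines a map ${\rm Spf}\,\cO_C\to\BT_1$. The fiber product $\widehat S\times_{\BT_1}{\rm Spf}\,\cO_C$ has a $k$-point above $x_0$, and by (1) it is smooth over $\cO_C$. By Hensel's lemma the $k$-point lifts to an $\cO_C$-point. This gives a lift $x\in S(\cO_C)$ of $x_0$ with $\bar\Phi_x\cong\bar\Phi$. By Corollary \ref{cor:modp}, some framing of $\Phi_x$ has a period reducing to $z$.
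\end{proof}

Let $\overline{S_w}$ be the closure of $S_w$ in $S_0^\sharp$. Since the zip map is open, $\overline{S_w}\cap S_0$ is the union of the $S_{w_1}$ with $w_1\preccurlyeq_{\rm EO}w$. We put
\begin{equation}\label{eq:strata}
C_{\rm EO}(w)=\overline{S_w}\ \setminus\bigcup_{w_1\prec_{\rm EO}w}\overline{S_{w_1}}.
\end{equation}
In setting (A) this is $S_w$. In setting (B) we shall see that these sets stratify $S_0^\Sigma$, and that for odd $p$ they are the strata of \cite{GK}.

\subsection{Points at the boundary}

Call a point of $\cS(p^\infty)$ \emph{classical} if it lies above a point of $\cS$ defined over a finite extension of $\Zb[1/p]$.

\begin{proposition}\label{prop:type}
For every closed point $x_0\in S_0^\sharp$ there is $w=w(x_0)$ such that
\begin{itemize}
\item[i.] $x_0\in\overline{S_w}$;
\item[ii.] $q_2(\tilde x)\in\overline{D_w}$ for every classical point $\tilde x$ with $q_1(\tilde x)=x_0$.
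\end{itemize}
In setting (B) with $p$ odd, one can take for $w$ the label of the stratum of \cite{GK} containing $x_0$.
\end{proposition}
\begin{proof}
If $x_0\in S_0$, this follows from Proposition \ref{prop:interior}. So let $x_0$ be a boundary point in setting (B).

We use the description of the boundary in \cite[Thm.~4.1.5]{MP}, summarized in \cite[\S3.1]{An}. The complete local ring $R$ of $S^\Sigma$ at $x_0$ is a complete local ring of a smooth relative torus embedding. Thus $R=R'[\![t_1,\dots,t_m]\!]$, where $R'$ is a complete local ring of the base of the embedding, and the boundary is given by $t_1\cdots t_r=0$. Over $R[1/pt_1\cdots t_r]$, the Tate module $\mathbb T$ of the universal abelian scheme is that of a $1$-motive. It has a filtration $\mathbb T_{-2}\subset\mathbb T_{-1}\subset\mathbb T$ with graded pieces
$$\ZZ_p(1)^a,\qquad T_p\mathcal B,\qquad\ZZ_p^a,$$
where $\mathcal B$ is an abelian scheme over $R'$.

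The closed fiber of $\Spec R\to\Spec R'$ is $\Spec\Fb[\![t_1,\dots,t_m]\!]$. Let $k'$ be an algebraic closure of its function field, and let $x_1\in S_0(k')$ be the resulting point. Define $w$ by $x_1\in S_w(k')$. Since $x_1$ specializes to $x_0$, (i) holds. For odd $p$, the zip map of \cite{GK} restricted to $\Spec R/p$ factors through $\Spec R'/p$, by \cite[Prop.~3.6]{An}. It therefore takes the same value at $x_0$ and $x_1$, which gives the last assertion.

To prove (ii), let $\tilde x$ lie above $x\colon R\to\cO_M$, with $M$ finite over $\Zb[1/p]$. We construct a point with good reduction $x_1$ and the same period. The restriction of $x$ to $R'$ defines a map $R\to R_1=\cO_M[\![t_1,\dots,t_m]\!]$ through which $x$ factors. Put $\cO_{M'}=\cO_M\otimes_{\Zb}\WW(k')$. The Frobenius lift $t_i\mapsto t_i^p$ gives a map $\Zb[\![t_1,\dots,t_m]\!]\to\WW(k')$, and hence $R_1\to\cO_{M'}$. This defines a lift $x'\in S(\cO_{M'})$ of $x_1$.

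Choose compatible algebraic closures $\overline M\subset\overline{M'}$, with completions $C\subset C'$. Then $x$ and $x'$ give geometric points of the integral scheme
$$\Spec\bigl(R_1[1/t_1\cdots t_r]\otimes_{\cO_M}\overline M\bigr).$$
An \'etale path between them carries $\tilde x$ to a point $\tilde x'$ above $x'$. It identifies the two fibers of $\mathbb T$, compatibly with the filtrations and with the trivializations given by $\tilde x$ and $\tilde x'$. It induces the identity on $T_p\mathcal B$, because $\mathcal B$ is constant on this scheme.

For an abelian variety over $M$, the Hodge--Tate subspace of $T_p\otimes C$ is spanned by the vectors on which the Galois group acts through the cyclotomic character \cite{Tate}. Its dimension is that of the variety. Hence the Hodge--Tate subspace of $\mathbb T_x\otimes C$ lies in $\mathbb T_{-1,x}\otimes C$ and maps into the Hodge--Tate subspace of $T_p\mathcal B\otimes C$. By counting dimensions, it is the full preimage of the latter. The same holds for $x'$, as $M'$ is discretely valued with perfect residue field.

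The Hodge--Tate subspace of $\mathcal B$ is compatible with the extension $C\subset C'$, and $\Fl$ embeds in the Grassmannian of the symplectic representation. So $\pi_{\rm HT}(\tilde x)=\pi_{\rm HT}(\tilde x')$ in $\Fl(C')$. Proposition \ref{prop:interior}, applied to $x_1$, now gives (ii).
\end{proof}

\subsection{Conclusion}

Consider the closed subset $Z=\bigcup_w\overline{S_w}\times\overline{D_w}$ of $S_0^\sharp\times\Fl_0$.\smallskip

\emph{The image of $q$ contains $Z$.} Every point of $S_w\times\overline{D_w}$ underlies a $k$-point for some algebraically closed field $k$. Choose $C$ with residue field $k$. By Proposition \ref{prop:interior}, the $k$-point is the specialization of a $C$-point $\tilde x$ of $\cS(p^\infty)$. In setting (A) the sets $S_w\times\overline{D_w}$ already cover $Z$, by Lemma \ref{lem:order}.

In setting (B) we must also reach each specialization $\zeta$ of such a point. Choose a valuation ring of $k$ with center $\zeta$, and let $C^+\subset\cO_C$ be its preimage. The tower $\cS(p^\infty)$ consists of adic spaces attached to algebraic varieties, so $\tilde x$ extends to ${\rm Spa}(C,C^+)$. The closed point of ${\rm Spa}(C,C^+)$ is sent by $q$ to $\zeta$.\smallskip

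\emph{Reduction to classical points.} Let $Z'\subset S_0^\sharp\times\Fl_0$ be a constructible subset meeting the image of $q$. We claim that $q^{-1}(Z')$ contains a classical point.

Choose an affinoid open $V\subset\cS$ whose preimage $V_\infty$ meets $q^{-1}(Z')$. The space $|V_\infty|$ is the inverse limit of the spectral spaces $|V_m|$ of finite level, and the transition maps are surjective. The map $q$ is spectral on $|V_\infty|$, so $q^{-1}(Z')\cap|V_\infty|$ is constructible. It is therefore the preimage of a non-empty constructible subset of some $|V_m|$. The classical points of an affinoid rigid space are dense for the constructible topology \cite[\S4]{Hu}. This proves the claim.\smallskip

\emph{The image and its fibers.} By Proposition \ref{prop:type}, classical points map into $Z$. Applying the claim to the complement of $Z$ shows that the image of $q$ is $Z$. Applying it to a closed point of $Z$ shows that this point is the image of a classical point. So Proposition \ref{prop:type} implies that the fiber of $Z$ over a closed point $x_0\in S_0^\sharp$ is exactly $\overline{D_{w(x_0)}}$.

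If $x_0\in\overline{S_{w_1}}$, this fiber contains $D_{w_1}$, and Lemma \ref{lem:order} gives $w(x_0)\preccurlyeq_{\rm EO}w_1$. Conversely, that inequality implies $x_0\in\overline{S_{w(x_0)}}\subset\overline{S_{w_1}}$. Hence the closed points of the set (\ref{eq:strata}) are those with $w(x_0)=w$. It follows that the $C_{\rm EO}(w)$ stratify $S_0^\sharp$, with
$$\overline{C_{\rm EO}(w)}=\overline{S_w}=\coprod_{w_1\preccurlyeq_{\rm EO}w}C_{\rm EO}(w_1),$$
and that they are the strata of \cite{GK} in setting (B) for odd $p$.

Finally, $Z$ and $\coprod_wC_{\rm EO}(w)\times\overline{D_w}$ are constructible sets with the same closed points, so they are equal. This proves Theorem \ref{thm:main}. By Lemma \ref{lem:order}, a point of $D_{w'}$ lies in $\overline{D_w}$ exactly when $w\preccurlyeq_{\rm EO}w'$, and Corollary \ref{cor:dual} follows.\qed

\section{Appendix: the bound on the weights is optimal}

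The definitions of \S\ref{sec:zip} and \S\ref{sec:BKF}, Lemmas \ref{lem:H} and \ref{lem:poles}, and the rule (\ref{eq:div}) do not use the bound on $h(\chi)$.

\begin{proposition}\label{prop:sharp}
For every prime $p$ there are a pair $(G,\chi)$ with $h(\chi)=p$ and a framed module $(\Phi,g)$ of type $\chi$, of Ekedahl--Oort type $w$, such that $\red\pi(\Phi,g)\notin\overline{D_w}$.
\end{proposition}
\begin{proof}
Let $G={\rm Res}_{\WW(\FF_{p^2})/\ZZ_p}{\rm GL}_2$. Over $\Zb$ it is ${\rm GL}_2\times{\rm GL}_2$, with $\varphi(g_1,g_2)=(\varphi(g_2),\varphi(g_1))$. Take $\chi(t)=(\diag(t^p,1),\diag(t,1))$. Then $P_-$ consists of the pairs of lower triangular matrices, and $\Fl=\PP^1\times\PP^1$ with base point $(0:1)$ in each factor. Put
$$\Phi=(\Phi_1,\Phi_2)=\left(\begin{pmatrix}0&\xi^p\\1&p\end{pmatrix},\begin{pmatrix}\xi&0\\0&1\end{pmatrix}\right),\qquad s=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
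The Ekedahl--Oort type $w$ of $\Phi$ is the one represented by $n_w=(s,1)$. Since the second component is $1$, every point $(\ell_1,\ell_2)$ of $\overline{D_w}$ satisfies $\ell_2=\varphi(\ell_1)$.

Let $g=(g_1,g_2)$ be a framing. Its entries lie in $A$ by Lemma \ref{lem:poles}. We have $\varphi(g_2)=g_1\Phi_1$ and $\varphi(g_1)=g_2\Phi_2$. Hence
$$\varphi^2(g_1)=g_1\Psi,\qquad\Psi=\begin{pmatrix}0&\xi^p\\\varphi(\xi)&p\end{pmatrix},\qquad\bar\Psi=\varpi^ps.$$
So the class $f$ of $\bar g_1$ in ${\rm PGL}_2(F)$ satisfies $\varphi^2(f)=fs$. In particular $f\in{\rm PGL}_2(\FF_{p^4})$.

Let $\gamma_j$ be the class of $\theta(\varphi^{-j}g_1)$ in ${\rm PGL}_2(C)$. We claim that for all $j\geq0$ it lies in ${\rm PGL}_2(\cO_C)$ and reduces to $\varphi^{-j}(f)$. For large $j$, the matrix $\varphi^{-j}(\bar g_1)$ is a constant invertible matrix times a scalar of valuation less than $1$, and the claim follows from (\ref{eq:div}). For every $j\geq0$ we have $\gamma_j=\gamma_{j+2}\,\theta(\varphi^{-j-2}\Psi)$, and $\theta(\varphi^{-j-2}\Psi)\sim_1\varpi^{1/p^{j+1}}s$. By (\ref{eq:div}) again, the class of this last factor is integral and reduces to $s$. The claim follows by descending induction.

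Write $\red\pi(\Phi,g)=(\ell_1,\ell_2)$. The claim for $j=0$ gives $\ell_1=f\cdot(0:1)$, so
$$\varphi(\ell_1)=\varphi^{-1}(f)\,s\cdot(0:1)=\varphi^{-1}(f)\cdot(1:0).$$
On the other hand $g_2=\varphi^{-1}(g_1\Phi_1)$, so the second component of the period is $\gamma_1\cdot\bigl(\theta(\varphi^{-1}\xi)^p:p\bigr)$. Both homogeneous coordinates have valuation $1$. Therefore $\ell_2=\varphi^{-1}(f)\cdot(1:c)$ with $c\in k^\times$, and $\ell_2\neq\varphi(\ell_1)$.
\end{proof}

\end{document}
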